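# Recursive Orderings Bound Causal Transmission Channels Exactly When Feedback Is Positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transmission Channel Analysis (TCA) splits an impulse response along a recursive ordering of the variables. In general equilibrium no ordering is correct, so its channels have been interpreted only as chains of predictions. We show when they reveal causal effects. If all feedback through a mediator is reinforcing, the causal effect of each of its channels is an average of TCA effects over date-specific orderings. The weights are explicit and common to all shocks, outcomes and horizons. The response to the mediator's own shock is likewise an average of Cholesky responses, whose range is its sharp identified set. The condition is also necessary: in Hicks-stable economies, the orderings bracket the truth for all parameter values if and only if no negative cycle passes through the mediator. We also give sharp bounds under negative feedback and treat several mediators and nonlinear economies.

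## 1 Introduction

Macroeconomists want to know how much of the effect of a shock is due to credit, to confidence or to the policy rate. The question is causal: it asks what the response would have been had the mediating variable not moved. Because mediator and outcome are determined jointly, identifying the shock does not answer it. We show that, under a condition on the signs of feedback loops, the answer is an average of quantities computed from that one shock and the reduced form.

Existing methods give up either causality or weak identification requirements. Shut-down counterfactuals (Bernanke et al., 1997; Sims and Zha, 2006; McKay and Wolf, 2023) are causal, but they need identified shocks to the mediator itself. The Transmission Channel Analysis of Wegner et al. (2024) needs only the shock of interest. It orders the variables and sums path effects in the resulting acyclic graph. Its authors read these paths as conditional predictions. They leave open the dependence of the results on the variances of other shocks, the treatment of state space models, and robustness to nonlinearity.

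Structural vector autoregressions (SVARs) face the same difficulty. Applied papers often report several Cholesky orderings and read the range as a bound on the true response. Kilian et al. (2022) prove by counterexample that this is invalid in general. To our knowledge, it has not been known when it is valid.

Our first contribution is an averaging theorem. When the feedback loops through a mediator are reinforcing, the causal effect of any of its channels equals the expected TCA effect under randomly drawn orderings. The smallest and largest TCA effects therefore bound an effect that depends on neither an ordering nor the shock variances. The same theorem shows that Cholesky responses bound the structural response to the mediator's own shock.

Our second contribution is the converse. Among Hicks-stable economies with a given sign pattern, the orderings always bracket the truth if and only if no negative cycle passes through the mediator. A single ordering is justified by the absence of cycles; the range over orderings is justified by the absence of negative cycles. When net feedback is negative, the bracket fails for every value of the shock variances.

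Our third contribution is to derive sharp identified sets. Under reinforcing feedback, the range over orderings is exactly the identified set of an impulse response or a single-date channel. Under negative feedback of bounded strength, we obtain the identified set in closed form.

Our fourth contribution is to widen the class of economies. In monotone economies, the averaging theorem holds for shutting down any set of mediators. For the effect of a single mediator, it survives arbitrary nonlinearity outside that mediator's own equation, and this exception cannot be removed.

The algebra behind our results is due to Leamer and Chamberlain (1976), who showed that a generalised ridge estimator is a weighted average of subset regressions. Our starting point is that an equation subject to reinforcing feedback is a population ridge regression, with penalties set by the rest of the economy. The bivariate static case of our bounds goes back to Leamer (1981), and our ellipsoid for negative feedback resembles that of Chamberlain and Leamer (1976). We also use the path formula of Mason (1956) and the weighting argument of Yitzhaki (1996) and Kolesár and Plagborg-Møller (2025).

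Our results are also related to three other literatures. Work on sign restrictions computes identified sets for given restrictions (Baumeister and Hamilton, 2015; Gafarov et al., 2018); we find the restrictions whose bounds are Cholesky responses. Maathuis et al. (2009) bound causal effects by enumerating acyclic graphs, assuming that one of them is true; here none need be. Dufour and Wang (2025) decompose impulse responses into controlled effects that hold the other variables fixed, whereas we let those variables adjust simultaneously.

Section 2 gives a three-variable example. Section 3 sets out the framework and Section 4 states the results. Section 5 draws implications for applied work and Section 6 concludes. Proofs are in Appendix A and counterexamples in Appendix B.

## 2 Orderings in a Simple Macroeconomic Model

Consider a financial accelerator in which credit $m$ finances investment $I$, investment raises output $Y$, and output relaxes credit:
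$$
I=\tfrac12 m+e_I,\qquad Y=\tfrac12 I+e_Y,\qquad m=\tfrac12 Y+e_m .
$$
The disturbances are uncorrelated with unit variance. A unit demand shock $e_Y$ raises credit by $4/7$ and investment by $2/7$. With credit held fixed, investment would not move. The causal credit channel thus accounts for 100% of the investment response.

**TCA** multiplies the response of credit by a regression coefficient of investment on credit, controlling for the variables ordered before credit. The coefficient is zero if investment itself comes earlier. The first row of the table gives the resulting shares.

| Coefficient on $Y$ in the credit equation | Credit first | Ordering $Y,m,I$ | Investment before credit | Causal share |
|---|---|---|---|---|
| $+1/2$ | $4/3$ | $4/5$ | $0$ | $1$ |
| $-1/2$ | $4/7$ | $4/5$ | $0$ | $1$ |

**Positive feedback** makes every ordering wrong, but their average is right: $\tfrac38\cdot\tfrac43+\tfrac58\cdot\tfrac45=1$. The same weights give the causal effect of credit on output, which is $\tfrac38\cdot\tfrac23+\tfrac58\cdot 0=\tfrac14$.

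**Negative feedback** changes the picture. Suppose that a regulator restricts credit in booms, so that $m=-\tfrac12Y+e_m$. The causal share is still one, but the second row shows that every ordering understates it. We next show that both findings are general.

## 3 The General Framework

### 3.1 Dynamic Models and Causal Effects

Let the $K$-dimensional stationary process $y_t$ satisfy
$$
y_t=B_0y_t+\sum_{l\ge1}B_ly_{t-l}+\sum_{j\ge0}\Psi_j\varepsilon_{t-j},\tag{1}
$$
where $B_0$ has zero diagonal and $\varepsilon_t$ is white noise with identity covariance. Row $k$ is the structural equation of variable $k$, and an intervention on that variable replaces this row. Write
$$
A=I-B_0,\qquad e_t=\Psi_0\varepsilon_t,\qquad D=\operatorname{Var}(e_t),\qquad u_t=A^{-1}e_t,\qquad \Sigma=\operatorname{Var}(u_t).
$$
We drop the time subscript on $e$ and $u$. Fix a mediator $m$ and let $R$ be the set of the other variables. The $k$th unit vector is $\iota_k$, and $\Sigma_S$ is the principal submatrix on $S$. Empty determinants equal one.

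**Assumption 1.** $D$ is positive definite, and $A$ and $A_{RR}$ are non-singular.

**Assumption 2.** $e_m$ is uncorrelated with $e_j$ for all $j\in R$.

Assumption 2 is part of the usual orthogonality assumption of SVARs. The other disturbances may be correlated with one another.

Fix a shock of interest, and let $\delta_t$ be its column of $\Psi_t$. Its impulse response solves
$$
x_t=B_0x_t+\sum_{l=1}^tB_lx_{t-l}+\delta_t,\qquad t=0,\dots,h.\tag{2}
$$
Equivalently, $x_t=d_t+\sum_{l=1}^t\Pi_lx_{t-l}$, with $\Pi_l=A^{-1}B_l$ and $d_t=A^{-1}\delta_t$. As in Wegner et al. (2024), we take $\Sigma$, the $\Pi_l$ and the response $x$ as known, which also gives the $d_t$. The matrix $B_0$ is unknown.

For a set $\mathcal M$ of nodes $(k,t)$, the *shut-down response* $x^{\mathcal M}$ solves (2) with the equation of each node in $\mathcal M$ replaced by $x_{k,t}=0$.

**Definition 1.** A *channel* of $m$ is a family $\mathcal F$ of subsets of $\{0,\dots,h\}$. With $\mathcal M(E)=\{(m,t):t\notin E\}$, its *causal effect* is
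$$
C(\mathcal F)=\sum_{E\in\mathcal F}\ \sum_{E'\subseteq E}(-1)^{|E\setminus E'|}\,x_h^{\mathcal M(E')}.\tag{3}
$$

If the matrix of absolute values $|B_0|$ has spectral radius below one, $x^{\mathcal M}$ is the sum over all routes in the cyclic structural graph that avoid $\mathcal M$. By inclusion–exclusion, $C(\mathcal F)$ then sums the routes whose dates of passage through $m$ form a member of $\mathcal F$. The direct channel of monetary policy in Wegner et al. (2024) consists of the sets containing date 0. Their implementation channel of fiscal news consists of all non-empty sets. Causal effects do not depend on $D$.

Two vectors describe the feedback through $m$. For $j\in R$, let $b_j=(B_0)_{mj}$ be the reaction of $m$ to variable $j$. Let $v$ be the impact effect of setting $m$ one unit higher, so that $v_m=1$ and $v_R=A_{RR}^{-1}(B_0)_{Rm}$. The *loop gains* are
$$
g_j=b_jv_j,\qquad g=\sum_{j\in R}g_j .
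$$

**Definition 2.** Feedback through $m$ is *reinforcing* if $g_j\ge0$ for all $j\in R$ and $g<1$.

In words, whatever a rise in $m$ does to another variable within the period does not push $m$ back down, and the loop does not explode. The lag coefficients are unrestricted.

### 3.2 Recursive Graphs and Transmission Effects

For an ordering $T$, let row $k$ of $I-L_T$ hold the coefficients of the regression of $u_k$ on its predecessors. Given orderings $\mathbf T=(T_0,\dots,T_h)$, the impulse response also solves the recursive system
$$
L_{T_t}x_t=L_{T_t}\Big(d_t+\sum_{l=1}^t\Pi_lx_{t-l}\Big).\tag{4}
$$
When all $T_t$ coincide, this is the graph of Wegner et al. (2024). We allow the ordering to change with the date.

Replacing the equations of the nodes in $\mathcal M$ by $x_{k,t}=0$ in (4) gives $x^{\mathcal M}(\mathbf T)$, the effect along the paths that avoid $\mathcal M$. Using these responses in (3) gives the *TCA effect* $Q(\mathcal F;\mathbf T)$.

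For $S\subseteq R$, let $r_S$ be the residual from regressing $u_m$ on $u_S$, and put
$$
c_S=\operatorname{Cov}(u,r_S)/\operatorname{Var}(r_S).
$$
Then $r_S$ is the Cholesky shock to $m$ when exactly the variables in $S$ precede it, and $c_S$ is its impact response, normalised to move $m$ by one.

**Definition 3.** The orderings *bracket* $m$ if $v$ lies in the convex hull of $\{c_S:S\subseteq R\}$.

Equivalently, every linear combination $\ell'v$ lies between the smallest and the largest $\ell'c_S$.

## 4 Main Results

Assumptions 1 and 2 are maintained in Sections 4.1 to 4.4.

### 4.1 Causal Effects as Averages over Orderings

For $p\in[0,1]^R$, define a probability distribution on the subsets of $R$ by
$$
\omega_S(p)\ \propto\ \det\Sigma_{S\cup\{m\}}\prod_{j\in S}p_j\prod_{j\in R\setminus S}(1-p_j).\tag{5}
$$

**Theorem 1.** Suppose that feedback through $m$ is reinforcing. Let $p_j=|b_j|/(|b_j|+|\operatorname{Cov}(u_j,e_m)|)$, with $0/0=0$, and let $\omega_S=\omega_S(p)$.

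(i) For every square-integrable $Y$,
$$
\frac{\operatorname{Cov}(Y,e_m)}{\operatorname{Cov}(u_m,e_m)}=\sum_{S\subseteq R}\omega_S\frac{\operatorname{Cov}(Y,r_S)}{\operatorname{Var}(r_S)}.
$$
In particular, $v=\sum_S\omega_Sc_S$.

(ii) Draw $S_0,\dots,S_h$ independently from $\omega$, and let $T_t$ be any ordering in which the predecessors of $m$ are $S_t$. For every shock of interest and every channel $\mathcal F$ of $m$,
$$
C(\mathcal F)=\mathbb E\,Q(\mathcal F;\mathbf T).
$$
Hence, for each outcome, $\min_{\mathbf T}Q(\mathcal F;\mathbf T)\le C(\mathcal F)\le\max_{\mathbf T}Q(\mathcal F;\mathbf T)$.

With $Y=y_{k,t+h}$, part (i) says that the structural response to the mediator's shock is an average of Cholesky responses. One set of weights serves all variables and horizons. Part (ii) says that the simultaneous economy transmits shocks through $m$ as if the order of moves were redrawn in every period. The weights are unknown, but the bounds need only the reduced form and the shock of interest. Redrawing is essential: Appendix B.1 shows that orderings held fixed over time can all miss a channel that spans two dates.

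The theorem also covers state space models in which the shock of interest is not invertible. Let $u_t$ be the Wold innovation, and obtain the $\Pi_l$ by inverting the Wold polynomial as a formal power series. Suppose that the mediator's structural shock is recoverable as $e_m=u_m-b'u_R$, and define $v=\operatorname{Cov}(u,e_m)/\operatorname{Cov}(u_m,e_m)$. Shutting down $m$ by successive surprises in $e_m$ then follows recursion (A.3) of the appendix, so the proof is unchanged.

### 4.2 Necessity

An economy is *Hicks-stable* if all principal minors of $A$ are positive. The contemporaneous graph has an edge $k\to j$ whenever $(B_0)_{jk}\ne0$. A simple directed cycle is *negative* if the product of its coefficients is negative.

**Theorem 2.**

(i) Fix $B_0$. The orderings bracket $m$ for every $D$ satisfying Assumptions 1 and 2 if and only if feedback through $m$ is reinforcing.

(ii) If $g<0$ or $g>1$, they bracket $m$ for no such $D$.

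(iii) Fix the sign pattern of $B_0$. The orderings bracket $m$ in every Hicks-stable economy with this pattern if and only if no negative cycle passes through $m$. If there is such a cycle, bracketing fails in an economy with $D=I$.

Part (iii) can be checked on a diagram of signed arrows. Negative edges are allowed, and so are negative cycles that avoid the mediator. When bracketing fails, some combination of outcomes has a causal impact effect through $m$ outside the range of TCA effects, for every shock that moves $m$ on impact.

### 4.3 Sharpness

An *identified set* collects the values of a parameter over all economies (1) that satisfy the stated restrictions and share $\Sigma$, the $\Pi_l$ and the $d_t$. We do not restrict which equations the shock of interest enters.

**Theorem 3.** Under reinforcing feedback:

(i) the identified set of $v$ is $\{\sum_S\omega_S(p)c_S:\ p\in[0,1]^R\}$;

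(ii) the identified set of $\ell'v$ is $[\min_S\ell'c_S,\ \max_S\ell'c_S]$, and each of its points is attained by a Hicks-stable economy with diagonal $D$ and at most one cycle.

Every normalised response to $e_m$ is a known linear function of $v$. So is the effect of passing through $m$ at one given date. For these parameters the range over orderings cannot be improved.

Channels that span several dates are known polynomials in $v$, and the bounds of Theorem 1 need not be sharp for them. Part (i) gives their sharp bounds by a search over a cube of dimension $K-1$, whatever the horizon.

### 4.4 Negative Feedback

When feedback may be negative, two orderings still suffice for sharp bounds, provided that its strength is limited. Let $\tau_F=\ell'c_\varnothing$ and $\tau_L=\ell'c_R$ be the effects with the mediator first and last. Let $s_F^2=\operatorname{Var}(r_\varnothing)$ and $s_L^2=\operatorname{Var}(r_R)$, and let $s_\ell^2$ be the residual variance from regressing $\ell'u$ on $u_m$.

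**Theorem 4.** Let $\kappa\ge0$. Under the restriction $-\kappa\le g<1$, the identified set of $\ell'v$ is the closed interval with endpoints
$$
\frac{1-\kappa}{2}\,\tau_F+\frac{1+\kappa}{2}\,\tau_L\ \pm\ \frac{s_\ell}{2}\sqrt{\frac{(1+\kappa)^2}{s_L^2}-\frac{(1-\kappa)^2}{s_F^2}} .
$$

A unit shift in the mediator's equation moves the mediator by $1/(1-g)$. The restriction therefore says that this multiplier is at least $1/(1+\kappa)$.

The theorem shows how little agreement among orderings proves. If $u_m$ is uncorrelated with $u_R$, all orderings agree, yet the half-width is $\sqrt\kappa\,s_\ell/s_F$. A loop gain of $-0.04$ already permits an error of $0.2$ in standardised units.

### 4.5 Several Mediators

Call the economy *monotone* if $B_l\ge0$ for all $l\ge0$ and $\delta_t\ge0$ for all $t$, entry by entry, and $B_0$ has spectral radius below one. Variables may first be multiplied by $-1$ to achieve this.

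**Theorem 5.** Suppose that the economy is monotone and that $D$ is diagonal and positive definite. For every set of nodes $\mathcal M$, there are independent random orderings $T_0,\dots,T_h$ such that
$$
x_t^{\mathcal M}=\mathbb E\,x_t^{\mathcal M}(\mathbf T),\qquad t=0,\dots,h .
$$

The causal effect $x-x^{\mathcal M}$ through any group of mediators, at any dates, thus lies within the range of its TCA counterparts. The weights may now depend on the shock and on $\mathcal M$. Appendix B.2 shows that the restriction on the signs of $\delta_t$ cannot be dropped.

### 4.6 Nonlinear Economies

Let $m$ now denote the current value of the mediator, $z$ the other current variables, $w$ a vector of controls and $Y$ an outcome at any horizon. Let $\epsilon$ be the mediator's current shock, and let $\eta$, independent of $\epsilon$, collect all other past, current and future disturbances. Suppose that $w$ is a function of $\eta$, and that
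$$
z=Z(m,\eta),\qquad Y=G(m,\eta),\qquad m=M(\epsilon,\eta).
$$
Here $Z$ and $G$ give the effects of setting the mediator, and $M$ is its equilibrium value. These functions may have kinks, jumps and interactions.

Assume that $m$, $z$, $w$ and $Y$ are square-integrable, and that the residuals from regressing $(m,z)$ on $(1,w)$ have a non-singular covariance matrix. Let $\tau_S(Y)$ be the coefficient on $m$ in the linear regression of $Y$ on $(m,z_S,w,1)$. This is the local projection estimand when $S$ precedes the mediator.

**Theorem 6.**

(i) Suppose that $m=b'z+a'w+\epsilon$, that $M$ is non-decreasing in $\epsilon$, and that each $b_jZ_j$ is non-decreasing in $m$. Let $\epsilon^*$ be an independent copy of $\epsilon$, let $m^*=M(\epsilon^*,\eta)$, and put $W=(m-m^*)(\epsilon-\epsilon^*)\ge0$. There are probability weights $\omega_S$, the same for all outcomes, such that
$$
\sum_S\omega_S\,\tau_S(Y)=\mathbb E\left[\frac{W}{\mathbb EW}\cdot\frac{G(m,\eta)-G(m^*,\eta)}{m-m^*}\right],
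$$
where the integrand is zero if $m=m^*$.

(ii) Conversely, leave the mediator's equation unrestricted. Suppose that $\min_S\tau_S(Y)\le0\le\max_S\tau_S(Y)$ for every square-integrable $Y$ that is a function of $\eta$ alone. Then $\mathbb E[m-b'z-a'w-a_0\mid\eta]=0$ for some constants $b$, $a$ and $a_0$.

By part (i), linear recursive estimands bracket a positively weighted average of causal slopes, however nonlinear the rest of the economy is. By part (ii), even bracketing a zero effect requires a linear equation for the mediator with a mean-independent disturbance.

The TCA effect through $m$ is $\tau_S(Y)$ times the response of $m$ to the shock of interest. The orderings therefore bracket the product of that response and an average causal slope. In general this is not an average of state-by-state products.

## 5 Applications

The following implications are analytical and use no data.

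### 5.1 Uncertainty Shocks

Kilian et al. (2022) direct their critique at studies of uncertainty shocks. Theorem 1 shows what any counterexample satisfying Assumptions 1 and 2 must contain: a negative loop gain, or a total gain above one.

Suppose instead that uncertainty lowers output and that low output raises uncertainty. The cycle is then positive. In a Hicks-stable bivariate system with orthogonal shocks, the two Cholesky responses bound the true response at every horizon, once each is normalised to a unit impact on uncertainty. In larger systems it is not enough to order uncertainty first and last. By Theorem 3, each of the $2^{K-1}$ sets of predecessors yields an attainable response.

### 5.2 Monetary Policy

A stabilising policy rule creates a negative cycle. Let the output gap $y$, inflation $\pi$ and the interest rate $i$ satisfy
$$
y=-i+e_y,\qquad \pi=0.1\,y+e_\pi,\qquad i=1.5\,\pi+e_i .
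$$
With the interest rate as mediator, $g=-0.15$, so by Theorem 2(ii) bracketing fails for all shock variances. With uncorrelated unit-variance shocks, the true effect of the rate on inflation is $-0.1$, while the orderings give $0$, $0.43$ and $0.46$. Theorem 4 with $\kappa=0.15$ gives the valid interval $[-0.24,\,0.61]$. A decomposition through the policy rate should not be read causally merely because it is robust to the ordering.

### 5.3 Confidence Bands

Suppose that each choice of orderings comes with a lower and an upper confidence limit, each valid at level $1-\alpha/2$. When Theorem 1 or 5 applies, the envelope of these limits covers the causal effect with probability at least $1-\alpha$. Indeed, the envelope can miss from below only if the upper limit for the largest population TCA effect fails, and symmetrically from above. No correction for the number of orderings is needed.

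## 6 Conclusion

Recursive decompositions carry causal information in economies that are not recursive. Under reinforcing feedback, causal channel effects are averages of TCA effects, and structural impulse responses are averages of Cholesky responses. One negative cycle through the mediator removes this guarantee, and negative net feedback always breaks the bracket.

The results have limits. They require the mediator's disturbance to be orthogonal to the others. In a forward-looking economy, our shut-downs are sequences of surprises within a given equilibrium, rather than the announced changes of rule studied by McKay and Wolf (2023). For several simultaneous mediators we cover only monotone economies, and in nonlinear economies we cover only a mediator at one date.

## Appendix A: Proofs of Main Theorems

### A.1 Preliminary Algebra

The following lemma is the identity of Leamer and Chamberlain (1976), in a form that allows zero and infinite penalties.

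**Lemma A.1.** Let $H$ be a positive definite $n\times n$ matrix and $f\in\mathbb R^n$. For $S\subseteq\{1,\dots,n\}$, let $w^S$ vanish outside $S$ and satisfy $H_{SS}w^S_S=f_S$.

(i) For each $p\in[0,1]^n$, the system
$$
p_j(f-Hw)_j=(1-p_j)w_j,\qquad j=1,\dots,n,
$$
has the unique solution $w=\sum_S\alpha_Sw^S$, with probability weights
$$
\alpha_S\ \propto\ \det H_{SS}\prod_{j\in S}p_j\prod_{j\notin S}(1-p_j).
$$
This solution satisfies $w_j(f-Hw)_j\ge0$ for all $j$.

(ii) Every $w$ with $w_j(f-Hw)_j\ge0$ for all $j$ solves the system for $p_j=|w_j|/(|w_j|+|(f-Hw)_j|)$, with $0/0=0$.

*Proof.* Row $j$ of the augmented matrix of the system is $p_j(H_{j\cdot},f_j)+(1-p_j)(\iota_j',0)$. When $p$ is the indicator of $S$, the system has determinant $\det H_{SS}$ and solution $w^S$.

Determinants are linear in each row. For general $p$ the determinant is therefore $\sum_S\det H_{SS}\prod_{j\in S}p_j\prod_{j\notin S}(1-p_j)$, which is positive. The $k$th numerator in Cramer's rule is the same sum with each term multiplied by $w_k^S$. This gives the formula.

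Equation $j$ forces $w_j$ and $(f-Hw)_j$ to have the same sign, or one of them to vanish. Part (ii) follows by substitution. ∎

We record three facts. First, the definition of $v$ gives $Av=(1-g)\iota_m$, so $g\ne1$. With $\sigma^2=\operatorname{Var}(e_m)$, Assumption 2 gives
$$
\operatorname{Cov}(u,e_m)=\sigma^2A^{-1}\iota_m=\frac{\sigma^2}{1-g}\,v.\tag{A.1}
$$

Second, write $\langle x,\tilde x\rangle=x'\Sigma^{-1}\tilde x=(Ax)'D^{-1}(A\tilde x)$. Since $A_{mm}=1$,
$$
\langle v,v\rangle=\frac{(1-g)^2}{\sigma^2},\qquad\langle\iota_m,v\rangle=\frac{1-g}{\sigma^2}.\tag{A.2}
$$

Third, $c_S$ equals one at $m$ and zero on $S$. The vector $\Sigma^{-1}c_S$ is proportional to the coefficient vector of $r_S$, so it vanishes on $R\setminus S$.

### A.2 Proofs of Main Results

**Proof of Theorem 1.** (i) Row $m$ of $Au=e$ reads $e_m=u_m-b'u_R$. Put $H=\Sigma_{RR}$ and $f=\Sigma_{Rm}$. Then $(f-Hb)_j=\operatorname{Cov}(u_j,e_m)$, and (A.1) gives
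$$
b_j(f-Hb)_j=\sigma^2g_j/(1-g)\ge0 .
$$
By Lemma A.1, $b=\sum_S\alpha_Sw^S$, where $w^S$ holds the coefficients of the regression of $u_m$ on $u_S$. Hence
$$
e_m=\sum_S\alpha_Sr_S .
$$
Take covariances with $Y$ and with $u_m$, and use
$$
\operatorname{Cov}(u_m,r_S)=\operatorname{Var}(r_S)=\det\Sigma_{S\cup\{m\}}/\det\Sigma_S .
$$
The ratio of the two covariances is the stated average, with weights $\omega_S\propto\alpha_S\operatorname{Var}(r_S)$. These are the weights (5). Taking $Y=u_k$ and using (A.1) gives $v=\sum_S\omega_Sc_S$.

(ii) Let $\mathcal M$ consist of nodes of $m$, and put $q_t=d_t+\sum_{l=1}^t\Pi_lx^{\mathcal M}_{t-l}$. If $(m,t)\notin\mathcal M$, then $x_t^{\mathcal M}=q_t$. Otherwise $x_t^{\mathcal M}$ vanishes at $m$, and $A(x_t^{\mathcal M}-q_t)$ vanishes on $R$. Since $A_{RR}$ is non-singular and $(Av)_R=0$,
$$
x_t^{\mathcal M}=(I-v\iota_m')\,q_t.\tag{A.3}
$$

The same argument applies to (4), with $L_{T_t}^{-1}\iota_m$ in place of $v$. This vector equals $c_{S_t}$, because the components of $L_{T_t}u$ are uncorrelated and the component at $m$ is $r_{S_t}$.

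The responses before date $t$ depend only on $S_0,\dots,S_{t-1}$. They are therefore independent of $c_{S_t}$, whose mean is $v$ by part (i). Induction on $t$ gives $\mathbb E\,x_t^{\mathcal M}(\mathbf T)=x_t^{\mathcal M}$. The distribution of $\mathbf T$ does not depend on $\mathcal M$, so the claim follows from the linearity of (3). ∎

**Proof of Theorem 2.** (i) Sufficiency is Theorem 1. For necessity, suppose that feedback is not reinforcing. Then some $j$ has $(1-g)g_j<0$: either $g<1$ and some $g_j$ is negative, or $g>1$ and some $g_j$ is positive.

Let $J=\{j\in R:v_j\ne0\}$. On $J$, the ratio $b_j/v_j$ has the sign of $g_j$. We can thus choose $\lambda_j>0$ such that
$$
(1-g)\sum_{j\in J}\lambda_jb_j/v_j<0 .
$$
Define $\ell$ by $\ell'x=\sum_{j\in J}\lambda_jx_j/v_j$.

Take $D_{mm}=\sigma^2$ and $D_{RR}=A_{RR}A_{RR}'$. Then
$$
x'\Sigma^{-1}x=(x_m-b'x_R)^2/\sigma^2+\|x_R-v_Rx_m\|^2 .
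$$
The gradient of this form at $c_S$ vanishes on $U=R\setminus S$. Solving these equations gives
$$
(c_S)_j=v_j+t_Sb_j\quad(j\in U),\qquad t_S=\frac{1-\sum_{j\in U}g_j}{\sigma^2+\sum_{j\in U}b_j^2}.
$$

If $S\cap J=\varnothing$, then $\sum_{j\in U}g_j=g$, and
$$
\ell'(c_S-v)=t_S\sum_{j\in J}\lambda_jb_j/v_j<0 .
$$
If $S\cap J\ne\varnothing$, then $\ell'(c_S-v)\to-\sum_{j\in S\cap J}\lambda_j<0$ as $\sigma^2\to\infty$. For large $\sigma^2$, we therefore have $\ell'v>\max_S\ell'c_S$.

(ii) The function $\phi(x)=\langle x,x\rangle-\langle\iota_m,x\rangle$ is convex. By the third fact of Appendix A.1,
$$
\phi(c_S)=\sum_{j\in R}(c_S)_j(\Sigma^{-1}c_S)_j=0 .
$$
Hence $\phi\le0$ on the convex hull of the $c_S$. By (A.2), $\phi(v)=-g(1-g)/\sigma^2$, which is positive if $g<0$ or $g>1$.

(iii) For a simple path $P$, let $\operatorname{coef}(P)$ be the product of its coefficients, and let $A_{[P]}$ be $A$ with the nodes of $P$ deleted. A single node is a path with coefficient one. We use Mason's formula
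$$
(A^{-1})_{jk}=\sum_{P:\,k\to j}\operatorname{coef}(P)\,\frac{\det A_{[P]}}{\det A}.
$$
For $j=k$ this is Cramer's rule. For $j\ne k$ it follows by induction on the dimension from
$$
(A^{-1})_{jk}=(A^{-1})_{kk}\sum_{l\ne k}(A_{[k]}^{-1})_{jl}(B_0)_{lk}.
$$

Since $v=(1-g)A^{-1}\iota_m$, we obtain
$$
1-g=\frac{\det A}{\det A_{RR}},\qquad g_j=\sum_{P:\,m\to j}b_j\operatorname{coef}(P)\,\frac{\det A_{[P]}}{\det A_{RR}} .
$$
Each non-zero product $b_j\operatorname{coef}(P)$ is the coefficient of a simple cycle through $m$. Under Hicks stability all the determinants are positive. If no cycle through $m$ is negative, feedback is therefore reinforcing, and Theorem 1 applies.

Conversely, let a negative cycle of length $n$ pass through $m$. Give its edges magnitude $1/2$, give all other edges of the pattern magnitude $s$, and take $D=I$. At $s=0$, every principal minor equals $1$ or $1+2^{-n}$, and $g=-2^{-n}$. For small $s>0$ the economy is thus Hicks-stable with $g<0$, and part (ii) applies. ∎

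**Proof of Theorem 3.** Multiplying $A$, the $B_l$ with $l\ge1$ and the $\Psi_j$ on the left by a non-singular matrix changes neither $y_t$ nor its impulse responses. It therefore suffices to construct a matrix $A$ with unit diagonal such that $e=Au$ satisfies the required restrictions.

(i) One inclusion is Theorem 1. For the other, fix $p$ and let $b$ solve the system of Lemma A.1 with $H=\Sigma_{RR}$ and $f=\Sigma_{Rm}$. Put $e_m=u_m-b'u_R$. Then $b_j\operatorname{Cov}(u_j,e_m)\ge0$ for all $j$, so
$$
\operatorname{Cov}(u_m,e_m)=\operatorname{Var}(e_m)+\sum_jb_j\operatorname{Cov}(u_j,e_m)>0 .
$$
Define $v=\operatorname{Cov}(u,e_m)/\operatorname{Cov}(u_m,e_m)$ and $e_R=u_R-v_Ru_m$.

In this economy $A_{RR}=I$, and $e_R$ is uncorrelated with $e_m$. Moreover $g_j\ge0$ and $1-g=\operatorname{Var}(e_m)/\operatorname{Cov}(u_m,e_m)>0$. The calculation in the proof of Theorem 1 gives $v=\sum_S\omega_S(p)c_S$.

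(ii) Fix $S$ and $j\in R\setminus S$. Let $r=r_S$, and let $s$ be the residual from regressing $u_j$ on $u_S$. Let $\varrho\in(-1,1)$ be their correlation, and put $\beta=\operatorname{Cov}(r,s)/\operatorname{Var}(s)$. For $\lambda\in[0,1]$, define
$$
e_m=r-\lambda\beta s,\qquad e_j=s-\nu r,\qquad \nu=\frac{(1-\lambda)\operatorname{Cov}(r,s)}{(1-\lambda\varrho^2)\operatorname{Var}(r)} .
$$
These two disturbances are uncorrelated with each other and with $u_S$. Order $S$ before the pair $\{m,j\}$ and all remaining variables after it. Give every variable outside the pair the regression on its predecessors as its equation.

Then $D$ is diagonal, and the only possible cycle joins $m$ and $j$. Its coefficient is
$$
\lambda\beta\nu=\frac{\lambda(1-\lambda)\varrho^2}{1-\lambda\varrho^2}\in[0,1).
$$
Every principal minor is $1$ or $1-\lambda\beta\nu$, so the economy is Hicks-stable. Its feedback is reinforcing by the proof of Theorem 2(iii).

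Since $e_m=(1-\lambda)r_S+\lambda r_{S\cup\{j\}}$, the vector $v$ moves continuously from $c_S$ to $c_{S\cup\{j\}}$ as $\lambda$ rises from zero to one. The union of these curves is connected and contains every $c_S$. Hence $\ell'v$ takes every value in the interval. By Theorem 1 it takes no others. ∎

**Proof of Theorem 4.** By (A.2), $1-g=\langle v,v\rangle/\langle\iota_m,v\rangle$. The restriction $-\kappa\le g<1$ is thus equivalent to
$$
\langle v,v\rangle\le(1+\kappa)\langle\iota_m,v\rangle.\tag{A.4}
$$

Conversely, let $v$ satisfy (A.4) and $v_m=1$. Then $\langle\iota_m,v\rangle>0$. Put $e_m=v'\Sigma^{-1}u/\langle\iota_m,v\rangle$ and $e_R=u_R-v_Ru_m$. Since $\operatorname{Cov}(u,e_m)$ is proportional to $v$, Assumption 2 holds. Also $A_{RR}=I$ and $\det A=\langle v,v\rangle/\langle\iota_m,v\rangle>0$, so Assumption 1 holds. The identified set of $v$ is therefore the intersection of (A.4) with the hyperplane $v_m=1$.

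We have $\iota_m=c_R$ and $\langle\iota_m,\iota_m\rangle=1/s_L^2$. In the inner product $\langle\cdot,\cdot\rangle$, the set (A.4) is thus a ball with centre $\frac{1+\kappa}{2}c_R$ and radius $(1+\kappa)/(2s_L)$. The hyperplane has normal $c_\varnothing=\Sigma\iota_m/s_F^2$, whose squared norm is $1/s_F^2$. The intersection is a ball within the hyperplane, with
$$
\text{centre }\ \frac{1+\kappa}{2}\,c_R+\frac{1-\kappa}{2}\,c_\varnothing,\qquad\text{squared radius }\ \frac{(1+\kappa)^2}{4s_L^2}-\frac{(1-\kappa)^2}{4s_F^2}.
$$

Finally, $\ell'x=\langle\Sigma\ell,x\rangle$. The projection of $\Sigma\ell$ on $\{x:x_m=0\}$ has squared norm $\ell'\Sigma\ell-(\ell'\Sigma\iota_m)^2/s_F^2=s_\ell^2$. This gives the interval. ∎

**Proof of Theorem 5.** Every principal submatrix of $A$ has a non-negative inverse, by the Neumann series. Induction on $t$ therefore gives $x^{\mathcal M}_t\ge0$.

Fix $t$. Let $M$ be the set of variables shut down at that date, and let $N$ be its complement. Put
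$$
q=d_t+\sum_{l=1}^t\Pi_lx^{\mathcal M}_{t-l},\qquad \xi=q-x_t^{\mathcal M}.
$$
We have $Aq=\delta_t+\sum_{l=1}^tB_lx^{\mathcal M}_{t-l}\ge0$. Moreover,
$$
(A\xi)_N=0,\qquad(A\xi)_M=(Aq)_M+(B_0)_{MN}\,x^{\mathcal M}_{N,t}\ge0 .
$$
Hence $\xi\ge0$. With $\Lambda=\Sigma^{-1}=A'D^{-1}A$, for $j\in N$,
$$
(\Lambda\xi)_j=\sum_{k\in M}A_{kj}(A\xi)_k/D_{kk}\le0 .
$$

Since $\xi_M=q_M$, Lemma A.1 applies to $w=\xi_N$ with $H=\Lambda_{NN}$ and $f=-\Lambda_{NM}q_M$. It gives $\xi=\sum_{U\subseteq N}\alpha_U\xi^U$. Here $\xi^U$ equals $q$ on $M$, vanishes on $N\setminus U$, and satisfies $(\Lambda\xi^U)_U=0$.

Let $T^U$ order $N\setminus U$ first, then $M$, then $U$, and write $L=L_{T^U}$. Triangularity gives $(L\xi^U)_{N\setminus U}=0$. Also $\Lambda=L'\Delta^{-1}L$ with $\Delta$ diagonal, and $U$ is the last block, so
$$
0=(\Lambda\xi^U)_U=L_{UU}'\Delta_{UU}^{-1}(L\xi^U)_U .
$$
Thus $L\xi^U$ vanishes on $N$. It follows that $q-\xi^U$ solves the date-$t$ equations of (4) under $T^U$ with $M$ shut down. Write this solution as $P_{T^U}q$, where the matrix $P_{T^U}$ does not depend on $q$.

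We have shown that $x_t^{\mathcal M}=\sum_U\alpha_UP_{T^U}q$. Let $T_t=T^U$ with probability $\alpha_U$, independently across dates. These probabilities are non-random, because they are computed from the true path $x^{\mathcal M}$. If the claim holds before date $t$, independence gives
$$
\mathbb E\,x_t^{\mathcal M}(\mathbf T)=\mathbb E[P_{T_t}]\Big(d_t+\sum_{l=1}^t\Pi_l\,\mathbb E\,x^{\mathcal M}_{t-l}(\mathbf T)\Big)=\mathbb E[P_{T_t}]\,q=x_t^{\mathcal M}.\qquad∎
$$

**Proof of Theorem 6.** Let $r_S$ now be the residual from regressing $m$ on $(z_S,w,1)$, so that $\tau_S(Y)=\operatorname{Cov}(Y,r_S)/\operatorname{Var}(r_S)$.

(i) For any square-integrable $F(\epsilon,\eta)$, independence gives
$$
\operatorname{Cov}(F,\epsilon)=\tfrac12\,\mathbb E\big[(F(\epsilon,\eta)-F(\epsilon^*,\eta))(\epsilon-\epsilon^*)\big].\tag{A.5}
$$
Since $b_jZ_j(M(\epsilon,\eta),\eta)$ is non-decreasing in $\epsilon$, (A.5) gives $b_j\operatorname{Cov}(z_j,\epsilon)\ge0$.

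Let $\tilde m$ and $\tilde z$ be the residuals from regressing $m$ and $z$ on $(1,w)$. As $\epsilon$ is independent of $w$, we have $\epsilon-\mathbb E\epsilon=\tilde m-b'\tilde z$ and $\operatorname{Cov}(\tilde z_j,\epsilon)=\operatorname{Cov}(z_j,\epsilon)$. Lemma A.1, with $H=\operatorname{Var}(\tilde z)$ and $f=\operatorname{Cov}(\tilde z,\tilde m)$, gives $\epsilon-\mathbb E\epsilon=\sum_S\alpha_Sr_S$.

As in the proof of Theorem 1, $\operatorname{Cov}(m,\epsilon)=\sum_S\alpha_S\operatorname{Var}(r_S)>0$, and
$$
\frac{\operatorname{Cov}(Y,\epsilon)}{\operatorname{Cov}(m,\epsilon)}=\sum_S\omega_S\tau_S(Y),\qquad\omega_S\propto\alpha_S\operatorname{Var}(r_S).
$$
Applying (A.5) to the numerator and the denominator gives the stated formula.

(ii) Let $q_S=\mathbb E[r_S\mid\eta]$, and let $q$ be the point of smallest $L^2$ norm in the convex hull of the $q_S$. Then $\mathbb E[q\,q_S]\ge\mathbb E[q^2]$ for every $S$.

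If $q\ne0$, the outcome $Y=q$ is a function of $\eta$ and has $\operatorname{Cov}(Y,r_S)=\mathbb E[q\,q_S]>0$ for every $S$. This contradicts the hypothesis. Hence $q=0$, so some convex combination of the $r_S$ has mean zero given $\eta$. Every such combination has the form $m-b'z-a'w-a_0$. ∎

## Appendix B: Counterexamples

### B.1 Orderings Must Be Allowed to Vary by Date

Let
$$
m_t=\tfrac12z_t+z_{t-1}+e_{m,t},\qquad z_t=\tfrac12m_t+e_{z,t},
$$
with $D=I$. Feedback is reinforcing. Consider a unit shock to $e_m$, and shut down $m$ at dates 0 and 1. The true response of $z$ at date 1 is then zero.

The Cholesky impact effect of $m$ on $z$ is $c=4/5$ with $m$ first and $c=0$ with $m$ last. If $c_0$ and $c_1$ are the values used at the two dates, the TCA version of (A.3) gives the response
$$
\tfrac{16}{9}\big(\tfrac12-c_0\big)\big(\tfrac12-c_1\big).
$$
The two fixed orderings give $4/25$ and $4/9$, both above the truth. Changing the ordering between the dates gives $-4/15$, which restores the bracket.

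### B.2 Several Mediators and a Shock of Mixed Sign

Consider the static cycle $m_1\to z_1\to m_2\to z_2\to m_1$, with all four coefficients equal to a small $\varrho>0$ and $D=I$. Let the shock add $1$ to the equation of $m_1$ and $-1$ to that of $m_2$. The causal effect on $z_1-z_2$ through $\{m_1,m_2\}$ is $2\varrho/(1+\varrho^2)$.

In any ordering, each edge between an $m$ and a $z$ has coefficient $\varrho+O(\varrho^2)$, and the other edges between variables are $O(\varrho^2)$. Writing $\prec$ for precedence, the TCA effect is
$$
\varrho\big(\mathbf 1_{m_1\prec z_1}-\mathbf 1_{m_2\prec z_1}-\mathbf 1_{m_1\prec z_2}+\mathbf 1_{m_2\prec z_2}\big)+O(\varrho^2).
$$
The term in brackets equals two only if $m_1\prec z_1\prec m_2\prec z_2\prec m_1$, which is impossible. For small $\varrho$, every ordering therefore understates the causal effect, although the only cycle is positive.
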